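# Foundation Is Conservative for Higher-Order Validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zermelo-Fraenkel set theory proves the same sentences of higher-order logic to be valid whether or not it includes the Axiom of Foundation. The same holds in the presence of Countable Choice, of Dependent Choice, or of the Boolean Prime Ideal Theorem. The proof extends the Jech-Sochor Embedding Theorem from permutation models to arbitrary models with atoms, whose pure sets need not satisfy the Axiom of Choice. Atoms are replaced by families of Cohen sets, which are added using only ordinal definable conditions. In the resulting model, every non-empty set is an image of the powerset of an ordinal.

## Table of Contents

1. Introduction
2. The Hierarchy over a Set
3. Forcing with Definable Conditions
4. Finite Supports and the Prime Ideal Theorem
5. Bounded Supports and Dependent Choice
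6. The Conservation Theorem
7. Conclusions

Appendix A. Proof of Lemma 14

## 1 Introduction

The Axiom of Foundation is often said to have no bearing on ordinary mathematics. Given the Axiom of Choice (AC) the reason is simple: every structure is isomorphic to one on an ordinal. Without AC the claim needs qualification. Write $\mathrm{ZF}^-$ for ZF without Foundation. Pinsky [13] has shown that Frucht's theorem, that every group is the automorphism group of a graph, is provable in ZF but not in $\mathrm{ZF}^-$. Chen and Ju [3] study several principles of this kind.

Frucht's theorem puts no bound on the size of the graph. Most theorems about a structure refer only to its elements, its subsets, its families of subsets and so on. Such a theorem asserts that a sentence of higher-order logic is valid. Does Foundation prove any new validities? As I recall, Elliot Glazer raised this question on MathOverflow for second-order logic. I know of no published answer.

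The closest results are the classical transfer theorems. Jech and Sochor [9] showed that any initial part of a permutation model can be copied into a model of ZF. Pincus [12] transferred further statements, including weak choice principles. A permutation model, however, is a submodel of a universe satisfying AC, and its pure sets still satisfy AC. The proofs use choice to show that a highly closed forcing adds no small sets. A counterexample to a validity in an arbitrary model of $\mathrm{ZF}^-$ comes with no such universe. Its existence might even imply that the reals cannot be well-ordered.

This paper removes the restriction and so answers the question:

> Let $\Gamma$ be no axiom at all, Countable Choice, Dependent Choice or the Boolean Prime Ideal Theorem. If $\mathrm{ZF}+\Gamma$ proves a sentence of higher-order logic to be valid, then so does $\mathrm{ZF}^-+\Gamma$.

The full statement, Theorem 23, allows transfinite orders. It also allows the proof in ZF to assume that every non-empty set is an image of the powerset of an ordinal.

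*Outline.* Section 2 passes to an inner model in which every object is definable from an ordinal and a member of one fixed set. Section 3 shows that a forcing with ordinal definable conditions is highly distributive there. Sections 4 and 5 use that forcing in two ways, according to the choice principle to be preserved. Section 6 proves the embedding and conservation theorems and shows that they fail under natural strengthenings. Section 7 concludes.

## 2 The Hierarchy over a Set

### 2.1 Local Laws

Let us begin in $\mathrm{ZF}^-$.

**Definition 1.** For a set $X$, put
$$V_0(X)=\{0\}\times X,\qquad V_{\alpha+1}(X)=V_0(X)\cup(\{1\}\times\mathcal P(V_\alpha(X))),$$
taking unions at limits. The members of $V_0(X)$ are the *atoms*. The object $\langle 1,y\rangle$ is regarded as the set whose members are those of $y$. Thus $V_\alpha(X)$ is a structure with a membership relation and a predicate for atoms.

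**Definition 2.** A *local law* is a sentence of the form
$$\forall X\ \forall\alpha>0\quad V_\alpha(X)\models\psi,$$
where $\psi$ is a first-order sentence.

The validity of a higher-order sentence, under the standard semantics, is a local law. To see this, quantify universally over its non-logical symbols. If $\alpha$ is a limit then $V_\alpha(X)$ contains all objects of finite type over the atoms. Moreover $\alpha$ is a limit just when every object of $V_\alpha(X)$ is a member of another, so $\psi$ can single out this case.

We shall consider the following principles, where $\mu$ is an infinite initial ordinal.

- $\mathrm{AC}_\mu$: every $\mu$-indexed family of non-empty sets has a choice function.
- $\mathrm{DC}_\mu$: if $R\subseteq Y^{<\mu}\times Y$ relates every $u\in Y^{<\mu}$ to something, then some $h:\mu\to Y$ satisfies $(h{\restriction}i)\mathrel R h(i)$ for all $i<\mu$.
- BPI: every non-trivial Boolean algebra has an ultrafilter.
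- $\mathrm{KW}^*$: every non-empty set is a surjective image of $\mathcal P(\nu)$ for some ordinal $\nu$.

Countable Choice is $\mathrm{AC}_\omega$ and Dependent Choice is $\mathrm{DC}_\omega$. Recall that $\mathrm{DC}_\mu$ implies $\mathrm{AC}_\mu$, which implies that $\mu^+$ is regular. The principle $\mathrm{KW}^*$ is the surjective form of the Kinna-Wagner principle.

### 2.2 Set Theory with Atoms

ZFA is ZF modified to admit a set $A$ of atoms [7, Chap. 4]. Its *pure* sets, those with no atom in their transitive closure, form a model of ZF. The union of all the $V_\alpha(X)$ is a model of ZFA. It contains a representative of every set of its objects, so it inherits each of $\mathrm{AC}_\mu$, $\mathrm{DC}_\mu$ and BPI.

Until Sect. 6.2 we work in ZFA. We write $V_\alpha(A)$ for the levels of the universe, omitting the tags 0 and 1.

Since the atoms form a set, the reflection theorem holds for these levels. The usual accounts of ordinal definability, relative constructibility and forcing [8, Chaps. 13–14] therefore apply; for forcing with atoms see also Blass and Scedrov [2]. None of them needs AC. From forcing we use the forcing theorem and the symmetry lemma: if $\sigma$ is an automorphism of the forcing, then $r\Vdash\varphi(\dot x)$ implies $\sigma r\Vdash\varphi(\sigma\dot x)$. Statements about a generic filter abbreviate statements about the forcing relation.

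### 2.3 An Inner Model

Fix a limit ordinal $\gamma$ and put
$$S=\mathcal P(V_\gamma(A)).$$
We need to code long sequences from $S$ by single members of $S$. The tuples of Paulson [11, Sect. 2], which generalise an idea of Quine's, do this because they do not raise rank.

**Definition 3.** If $d\subseteq\gamma$ and $s_i\in S$ for $i\in d$, the *flat tuple* $[s_i]_{i\in d}$ is $\bigcup_{i\in d}\{i\}\times s_i$.

**Lemma 4.** *The functions from subsets of $\gamma$ into $S$ are coded injectively by members of $S$. Every transitive model of ZFA containing $S$ contains all these functions and the coding.*

*Proof.* The set $V_\gamma(A)$ includes $\gamma$ and is closed under ordered pairs. So flat tuples and subsets of $\gamma$ belong to $S$. Code $p:d\to S$ by the flat pair whose components are $d$ and $[p(i)]_{i\in d}$. The $i$th component of a flat tuple $s$ is $\{z\mid\langle i,z\rangle\in s\}$, so decoding is absolute. □

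When BPI holds and is to be preserved, let $\mathcal U$ be an ultrafilter on $S^{<\omega}$ containing $\{t\mid s\in\operatorname{ran}t\}$ for every $s\in S$. Otherwise let $\mathcal U=\emptyset$.

**Definition 5.** Let $W=L(A\cup S)[\mathcal U]$ be the constructible closure of the transitive set $A\cup S$ relative to the predicate $\mathcal U$. Put $w=\mathcal U\cap W$.

**Lemma 6.** *$W$ is a transitive model of ZFA that contains $w$ and has the same $V_{\gamma+1}(A)$ as the universe. There is a surjection $\Phi:S\times\mathrm{Ord}\to W$ definable in $W$ from $S$ and $w$. Both $W$ and $\Phi$ are definable from $S$ and $w$ in every generic extension of $W$.*

*Proof.* We have $V_{\gamma+1}(A)=A\cup S$. By the standard properties of relative constructibility, $W=L(A\cup S)[w]$ and this construction is absolute. Each member of $W$ is definable over some level from ordinals and finitely many members of $A\cup S$. Replace each atom among these parameters by its singleton, and combine them into one member of $S$ by Lemma 4. □

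The next argument is the familiar one for Dependent Choice in $L(\mathbb R)$.

**Lemma 7.** *Let $\mu\le\gamma$. If $\mathrm{AC}_\mu$ holds then it holds in $W$, and likewise for $\mathrm{DC}_\mu$.*

*Proof.* Let $\langle Y_i\rangle_{i<\mu}\in W$ be a family of non-empty sets. Let $\xi_i$ be least such that $\Phi(s,\xi_i)\in Y_i$ for some $s$. The sequence of the $\xi_i$ is in $W$. Choose suitable $s_i$ by $\mathrm{AC}_\mu$. Their sequence is in $W$ by Lemma 4, and hence so is the choice function $i\mapsto\Phi(s_i,\xi_i)$.

Now let $Y$ and $R$ satisfy the hypothesis of $\mathrm{DC}_\mu$ in $W$. For $u\in Y^{<\mu}\cap W$ let $\xi(u)$ be least such that $u\mathrel R\Phi(s,\xi(u))$ for some $s$. Call a sequence $\langle s_i\rangle_{i<\nu}$ from $S$, with $\nu\le\mu$, *good* if the recursion
$$y_i=\Phi\bigl(s_i,\xi(\langle y_j\rangle_{j<i})\bigr)$$
satisfies $\langle y_j\rangle_{j<i}\mathrel R y_i$ at every step. By Lemma 4 the recursion takes place in $W$. So every good sequence of length below $\mu$ has a good extension by one term. A sequence of limit length is good if its proper initial segments are. By $\mathrm{DC}_\mu$ there is a good sequence of length $\mu$, and it yields the required function in $W$. □

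## 3 Forcing with Definable Conditions

We now work in $W$. Let OD mean definable in $W$ from ordinals and $w$. Thus $S$ is OD, and the OD objects have a definable well-ordering. The pure, hereditarily OD sets form a model of ZFC, called HOD. Allowing one further parameter $t$ gives the model $\mathrm{HOD}_t$ of ZFC.

### 3.1 Distributivity

Let $\theta$ be the least ordinal that does not inject into $\mathcal P(S)$. Let $\kappa$ be the cardinal successor of $\theta$ in HOD.

**Definition 8.** For an ordinal $\lambda>0$, let $Q_\lambda$ consist of the OD functions $q:\lambda\times\eta\to2$ with $\eta<\kappa$, ordered by reverse inclusion. The ordinal $\eta$ is the *height* of $q$.

A condition can be extended to any greater height below $\kappa$ by padding it with zeros. The union of a descending sequence of conditions need not be OD, but it is when the sequence is OD. That much closure is enough. The following lemma rests on the observation behind Vopěnka's theorem [8, Chap. 15], that the OD subsets of a set can be well-ordered even if the set cannot.

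**Lemma 9 (Distributivity).** *If $J$ injects into $S$ and $D_j$ is dense and open in $Q_\lambda$ for each $j\in J$, then $\bigcap_{j\in J}D_j$ is dense.*

*Proof.* We may assume $J=S$. The family is $\Phi(s,\xi)$ for some $s$ and $\xi$. If $t$ is a flat pair with components $t_0,t_1$, and $\Phi(t_0,\xi)$ is an $S$-indexed family of dense open sets, put $D'_t=\Phi(t_0,\xi)(t_1)$. For other $t\in S$ put $D'_t=Q_\lambda$. The family $D'$ is OD and lists every $D_j$. So we may assume that the given family is OD.

Put $E(q)=\{s\mid q\in D_s\}$. Extending $q$ can only enlarge $E(q)$, and some extension enlarges it properly unless $E(q)=S$.

Given $q_0$, define a descending sequence for as long as $E(q_i)\ne S$. Let $q_{i+1}$ be the least extension of $q_i$, in the well-ordering of the OD objects, with $E(q_{i+1})\supsetneq E(q_i)$. At a limit $i<\theta$ take the union. Since $q_0$ is OD, so is the sequence up to $i$. Its union is therefore OD, and has height below $\kappa$ because $\kappa$ is regular in HOD.

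If the construction lasted $\theta$ steps then $i\mapsto E(q_i)$ would inject $\theta$ into $\mathcal P(S)$. So $E(q_i)=S$ for some $i$. □

### 3.2 Tame Sets

Both of our generic extensions $W[G]$ will contain

- a set $K$ whose members are sets of ordinals, and
- a family $\mathbf a=\langle a_s\rangle_{s\in S}$ of non-empty, pairwise disjoint subsets of $K$.

**Definition 10.** An object is *tame* if it is definable in $W[G]$ from $\mathbf a$, $K$, a member of $W$ and finitely many members of $K$. Let $M$ be the class of hereditarily tame objects and $N$ the class of pure sets of $M$.

By reflection there is a class function val, definable from $\mathbf a$ and $K$, such that the tame objects are the values $\operatorname{val}(c,\vec k)$ for $c\in W$ and $\vec k\in K^{<\omega}$. Here $c$ codes a formula, a level of the hierarchy and a parameter. By Lemma 6 we can replace $c$ by an ordinal and a member of $S$.

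Thus $M$ is the usual model of sets hereditarily ordinal definable from finitely many members of $S\cup K$, with the fixed parameters $S,w,\mathbf a,K$. It is a transitive model of ZFA. It includes $W$ and contains $\mathbf a$ and $K$.

**Lemma 11.**

*(a) $N$ is a model of $\mathrm{ZF}+\mathrm{KW}^*$.*

*(b) Each of $\mathrm{AC}_\mu$, $\mathrm{DC}_\mu$ and BPI holds in $N$ if it holds in $M$.*

*(c) Suppose every subset of $S$ in $M$ belongs to $W$. Then there is $X'\in N$ such that $V_\alpha(X')^N\cong V_\alpha(A)^W$ for all $\alpha\le\gamma+1$.*

*Proof.* For (a), let $Y\in N$ be non-empty. Restricting $\operatorname{val}(\Phi(s,\xi),\vec k)$ gives a surjection in $M$ from a subset of $\nu\times S\times K^{<\omega}$ onto $Y$, for some $\nu$. Sending the members of $a_s$ to $s$ maps a subset of $K$ onto $S$. So $Y$ is an image of a subset of $\nu\times K^{<\omega}$, which injects into the powerset of an ordinal. Extend the resulting surjection by a constant. It is a pure set of $M$.

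Part (b) holds because choice functions, sequences and ultrafilters for pure sets are pure.

For (c), the map $z\mapsto\{z\}$ injects $V_\gamma(A)^W$ into $S$. By induction, $M$ and $W$ have the same $V_\alpha(A)$ for $\alpha\le\gamma+1$. Put $X'=\{a_{\{x\}}\mid x\in A\}$. In $M$ define $j(x)=\langle0,a_{\{x\}}\rangle$ for atoms and $j(y)=\langle1,\{j(z)\mid z\in y\}\rangle$ for sets. Since $M$ and $N$ have the same subsets of each pure set, induction shows that $j$ maps $V_\alpha(A)^M$ isomorphically onto $V_\alpha(X')^N$. □

## 4 Finite Supports and the Prime Ideal Theorem

### 4.1 The Extension

Following Jech and Sochor, we represent each $s\in S$ by an unordered family of Cohen sets. Regard the members of $Q_1$ as binary sequences. Choose an ordinal $\iota$ that is at least $\beth_\omega(|Q_1|)$, computed in $\mathrm{HOD}_t$, for every $t\in S^{<\omega}$.

A condition is a finite partial function $r$ from $S\times\iota$ to $Q_1$. It is extended by enlarging its domain and lengthening its values. A generic filter yields sets $g_e\subseteq\kappa$ for $e\in S\times\iota$, which are distinct by density. Put
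$$a_s=\{g_{\langle s,i\rangle}\mid i<\iota\},\qquad K=\bigcup_{s\in S}a_s.$$
A permutation of $S\times\iota$ that preserves each fibre $\{s\}\times\iota$ induces an automorphism. It permutes the canonical names of the $g_e$ and fixes those of $\mathbf a$ and $K$.

**Lemma 12.** *Let $J\subseteq S\times\iota$ be finite or a union of fibres. Let $\varphi$ be a statement whose parameters are $\mathbf a$, $K$, members of $W$ and $\langle g_e\rangle_{e\in J}$. If $r\Vdash\varphi$ then $r{\restriction}J\Vdash\varphi$.*

*Proof.* Otherwise some $r'\le r{\restriction}J$ forces $\neg\varphi$. Take a fibre-preserving permutation $\pi$ that fixes $J$ pointwise and moves the finite set $\operatorname{dom}r\setminus J$ off $\operatorname{dom}r'$. Then $\pi r$ forces $\varphi$ and is compatible with $r'$. □

**Proposition 13.** *Every subset of $S$ in $M$ belongs to $W$.*

*Proof.* Let $Y\subseteq S$ be defined using $g_{e_0},\dots,g_{e_{n-1}}$, where $n>0$ and the $e_j$ are distinct. For $q\in Q_n$ let $r_q$ be the condition that sends $e_j$ to $q(j,-)$. Let $D_s$ consist of those $q$ for which $r_q$ decides $s\in Y$. This set is open. It is dense by Lemma 12, since finitely many OD sequences can be padded to form a member of $Q_n$.

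By Lemma 9, every condition is compatible with some $r_q$ that decides $s\in Y$ for all $s$. Hence $Y\in W$. □

### 4.2 Ultrafilters

Suppose now that $\mathcal U$ is the ultrafilter of Sect. 2.3. We shall cover a Boolean algebra by subalgebras that each depend on finitely many members of $S$, find ultrafilters on these, and combine them using $\mathcal U$.

This use of $\mathcal U$ comes from the theory of small violations of choice [1]. On each subalgebra we take a maximal definable filter, as Halpern and Lévy [6] do. To show that it is an ultrafilter we use the combinatorial core of Harrington's proof of the Halpern-Läuchli theorem [4]. Ransom [14] has used that argument to prove BPI in generalised Cohen models over ZFC.

**Lemma 14 (ZFC).** *Let $\chi$ be an infinite cardinal, $n>0$, and $I$ a set of ordinals with $|I|\ge\beth_\omega(\chi)$. To each increasing $n$-tuple $\vec\imath$ from $I$ assign a colour in $\chi$ and a finite partial function $r_{\vec\imath}$ from ordinals to $\chi$. Then there are infinite sets $H_1<\dots<H_n$ of members of $I$ such that the colour is constant on $H_1\times\dots\times H_n$ and the union of the $r_{\vec\imath}$ over this product is a function.*

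*Proof.* See Appendix A. □

Let $B\in M$ be a non-trivial Boolean algebra. It is definable from $\mathbf a$, some $\Phi(s_0,\xi)$ and the $g_e$ for $e$ in a finite set $E$. Call $t\in S^{<\omega}$ *large* if its range contains $s_0$ and the first coordinates of the members of $E$. For large $t$ put
$$J_t=\operatorname{ran}t\times\iota,\qquad K_t=\{g_e\mid e\in J_t\}.$$
Call an object *$t$-definable* if it is definable in $W[G]$ from ordinals, $S,w,\mathbf a,t$ and the $g_e$ for $e\in E$. Let $B_t$ consist of the elements of $B$ definable from these parameters together with finitely many members of $K_t$. It is a $t$-definable subalgebra.

The $t$-definable objects are well-ordered, uniformly in $t$. Starting with $\{1\}$, repeatedly pass to the least $t$-definable proper filter of $B_t$ that is strictly larger, taking unions at limits. Every stage is $t$-definable. The process ends with a filter $F_t$ that is maximal among the $t$-definable proper filters. The map $t\mapsto F_t$ is tame.

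**Lemma 15.** *$F_t$ is an ultrafilter of $B_t$.*

*Proof.* From $\langle g_e\rangle_{e\in J_t}$ and the parameters above we can define a well-ordering of $B_t$. Hence we can define from them an ultrafilter $F^*\supseteq F_t$ of $B_t$.

Every element of $B_t$ has the form $b=h(g_{e_1},\dots,g_{e_n})$, where $n>0$, the function $h:K_t^n\to B_t$ is $t$-definable, and the $e_j$ are distinct members of $J_t\setminus E$. Let $s_j$ be the first coordinate of $e_j$.

Suppose some $r$ forces that $B$ and $h$ are as described and that neither $b$ nor $\neg b$ is in $F_t$. By Lemma 12 we may assume $\operatorname{dom}r=E\cup\{e_1,\dots,e_n\}$, and $r{\restriction}E$ already forces the description of $B$ and $h$. Lengthening the values of $r$, we may assume that they are pairwise incompatible.

Let $I$ be $\iota$ with the second coordinates of the members of $E$ removed. For an increasing $n$-tuple $\vec\imath$ from $I$, form the copy of $r$ in which $e_j$ is replaced by $\langle s_j,i_j\rangle$. By Lemma 12 this copy has an extension $r_{\vec\imath}$, with domain included in $J_t$, that decides
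$$h(g_{\langle s_1,i_1\rangle},\dots,g_{\langle s_n,i_n\rangle})\in F^*.\tag{1}$$
Using $t$, identify $J_t$ with an ordinal, and take the least such extension in the resulting definable well-ordering. Then the family of the $r_{\vec\imath}$ and their decisions belongs to $\mathrm{HOD}_t$.

Colour $\vec\imath$ by the decision and by the values of $r_{\vec\imath}$ on $E$ and at each $\langle s_j,i_j\rangle$. Apply Lemma 14 in $\mathrm{HOD}_t$ to obtain $H_1,\dots,H_n$. Replacing $h$ by its complement if necessary, we may assume that the constant decision is that (1) holds. The constant values determine a condition $r'\le r$ with the same domain as $r$: for $\vec\imath\in\prod_jH_j$,
$$r'(e)=r_{\vec\imath}(e)\quad(e\in E),\qquad r'(e_j)=r_{\vec\imath}(\langle s_j,i_j\rangle).$$

Consider the $t$-definable set
$$C=\{h(x_1,\dots,x_n)\mid x_j\in a_{s_j}\text{ and the characteristic function of }x_j\text{ extends }r'(e_j)\}.$$
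I claim that $r'$ forces $F_t\cup C$ to generate a proper filter. This will suffice. For $r'$ forces $b\in C$, so by maximality it forces $b\in F_t$, contradicting $r'\le r$.

If the claim fails, there are $r''\le r'$ and non-empty finite sets $D_j\subseteq\{s_j\}\times\iota$ such that $r''(d)$ extends $r'(e_j)$ for $d\in D_j$ and
$$r''\Vdash\ \neg\bigwedge_{\vec d\in D_1\times\dots\times D_n}h(g_{d_1},\dots,g_{d_n})\in F_t.\tag{2}$$
The sets $E,D_1,\dots,D_n$ are pairwise disjoint because the values of $r'$ are incompatible. By Lemma 12 we may restrict $r''$ to their union while retaining (2). Applying a permutation that fixes $E$ pointwise, we may further assume $D_j\subseteq\{s_j\}\times H_j$.

Let $r^\dagger$ be the union of the finitely many $r_{\vec\imath}$ with $\langle s_j,i_j\rangle\in D_j$ for all $j$. It is a condition by Lemma 14. It agrees with $r'$ on $E$ and has the value $r'(e_j)$ throughout $D_j$, so it is compatible with $r''$. A common extension forces every term of the meet in (2) into $F^*$. It also forces the complement of that meet into $F_t\subseteq F^*$, which is impossible. □

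**Proposition 16.** *With this choice of $\mathcal U$, the model $M$ satisfies BPI.*

*Proof.* For $b\in B$ let $T_b$ be the set of large $t$ with $b\in F_t$. It belongs to $M$, and so to $W$ by Lemma 4 and Prop. 13. Put $F=\{b\in B\mid T_b\in w\}$. This set is in $M$.

Each $b\in B$ belongs to $B_t$ whenever $\operatorname{ran}t$ includes a certain finite set. So any finitely many elements belong to $B_t$ for a set of $t$ that lies in $w$. For these $t$ the filter $F_t$ is an ultrafilter by Lemma 15. Since $w$ is an ultrafilter on the subsets of $S^{<\omega}$ in $W$, it follows that $F$ is an ultrafilter of $B$. □

## 5 Bounded Supports and Dependent Choice

To preserve $\mathrm{AC}_\mu$ we must admit $\mu$-sequences of Cohen sets as parameters. The difficulty is that $\mu$ many OD conditions need not combine into one OD condition. We avoid combining them by closing the families $a_s$ under bounded alterations, a device that goes back to Feferman [5]. The permutations we need can then be made to leave a given Cohen condition fixed.

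### 5.1 The Extension

Work again in $W$. Let $\lambda=\mu^+$ and suppose $\lambda\le\gamma$. Let $P$ consist of the functions from bounded subsets of $\lambda$ into $S$, ordered by reverse inclusion. Force with $P\times Q_\lambda$. A generic filter yields a surjection $f:\lambda\to S$ and a function $g:\lambda\times\kappa\to2$.

Let $Z$ be the set of OD functions $\kappa\to2$ that are eventually zero. Given $\beta<\lambda$, a function $e:\beta\to\lambda$ with bounded range and a function $v:\beta\to Z$, both in $W$, put
$$g^{e,v}=\{\langle i,\zeta\rangle\in\beta\times\kappa\mid g(e(i),\zeta)\ne v(i)(\zeta)\}.$$
Identify pairs of ordinals with ordinals in the usual way. Let $K$ be the set of all the $g^{e,v}$, and put
$$a_s=\{g^{e,v}\mid\operatorname{dom}e=1\text{ and }f(e(0))=s\}.$$
By density, $g(\xi,-)$ and $g(\xi',-)$ differ unboundedly often when $\xi\ne\xi'$. So the $a_s$ are pairwise disjoint. They are non-empty since $f$ is surjective. Define $M$ and $N$ as in Sect. 3.2.

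Write $g_\beta$ for $g^{e,v}$ when $e$ is the identity on $\beta$ and each $v(i)$ is zero. Any $g^{e,v}$ is definable from $e$, $v$ and $g_\beta$, provided $\operatorname{ran}e\subseteq\beta$. Hence every tame object has the form $\operatorname{val}(c,g_\beta)$.

A statement is *supported by* $\beta$ if its parameters are among $\mathbf a$, $K$, members of $W$ and the $g_{\beta'}$ for $\beta'\le\beta$.

**Lemma 17.** *Let $q\in Q_\lambda$, and let $\pi$ be an OD permutation of $\lambda$ that moves only a bounded set of points. There is an automorphism $\sigma=\sigma_{\pi,q}$ of $P\times Q_\lambda$ with the following properties.*

*(a) $\sigma\langle p,q\rangle=\langle p\circ\pi^{-1},q\rangle$ for all $p$.*

*(b) It sends the canonical name of each $g^{e,v}$ to that of some $g^{\pi\circ e,v'}$, and it fixes those of $\mathbf a$ and $K$.*

*(c) If $\pi$ fixes $\beta$ pointwise then $\sigma$ fixes the canonical name of $g_\beta$.*

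*Proof.* Working modulo 2, put $u(\xi,\zeta)=q(\xi,\zeta)+q(\pi\xi,\zeta)$ for $\zeta$ below the height of $q$, and $u(\xi,\zeta)=0$ otherwise. Let $\sigma\langle p,q'\rangle=\langle p\circ\pi^{-1},q''\rangle$, where $q''$ has the same height as $q'$ and
$$q''(\pi\xi,\zeta)=q'(\xi,\zeta)+u(\xi,\zeta).$$
Since $\pi$ and $u$ are OD, this is an automorphism. Substituting $q'=q$ gives (a).

For (b) take $v'(i)=v(i)+u(e(i),-)$, which belongs to $Z$. The map $\langle e,v\rangle\mapsto\langle\pi\circ e,v'\rangle$ is a bijection, and $(p\circ\pi^{-1})(\pi(e(0)))=p(e(0))$. So the names of $K$ and of each $a_s$ are fixed.

For (c), note that $u(\xi,-)$ is zero whenever $\pi\xi=\xi$. □

**Lemma 18.** *If $\varphi$ is supported by $\beta$ and $\langle p,q\rangle\Vdash\varphi$, then $\langle p{\restriction}\beta,q\rangle\Vdash\varphi$.*

*Proof.* Suppose $\langle p',q'\rangle\le\langle p{\restriction}\beta,q\rangle$ forces $\neg\varphi$. Choose $\delta<\lambda$ with $\operatorname{dom}p\cup\operatorname{dom}p'\subseteq\beta+\delta$. Let $\pi$ exchange $\beta+j$ and $\beta+\delta+j$ for each $j<\delta$. By Lemma 17 the condition $\langle p\circ\pi^{-1},q\rangle$ forces $\varphi$. But it is compatible with $\langle p',q'\rangle$. □

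**Proposition 19.** *Every subset of $S$ in $M$ belongs to $W$.*

*Proof.* Let the subset be $Y=\operatorname{val}(c,g_\beta)$. Consider any $p$ with $\beta\subseteq\operatorname{dom}p$. For each $s$, the set of $q$ such that $\langle p,q\rangle$ decides $s\in Y$ is open, and it is dense by Lemma 18. By Lemma 9, the conditions that decide $s\in Y$ for all $s$ are dense in $P\times Q_\lambda$. □

### 5.2 Choice Principles

**Proposition 20.** *If $W$ satisfies $\mathrm{AC}_\mu$ then so does $M$.*

*Proof.* Let $\langle p,q\rangle$ force that $\operatorname{val}(c,g_{\beta_0})$ is a family $\langle Y_i\rangle_{i<\mu}\in M$ of non-empty sets. It suffices to find an extension that forces a choice function into $M$. We may assume that $\operatorname{dom}p$ is an ordinal $\beta\ge\beta_0$.

Let $D_i$ consist of the $q'$ that are incompatible with $q$, together with those for which
$$\langle p',q'\rangle\Vdash\operatorname{val}(c',g_{\beta'})\in Y_i$$
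for some $p'\supseteq p$, $c'\in W$ and $\beta'<\lambda$. This set is open, and it is dense because the members of $Y_i$ are tame. By Lemma 9 some $q^*\le q$ belongs to every $D_i$.

Use $\mathrm{AC}_\mu$ to choose witnesses $p_i,c_i,\beta'_i$ for $q^*$. Since $\lambda$ is regular, there is $\delta$ with $0<\delta<\lambda$ and $\operatorname{dom}p_i\cup\beta'_i\subseteq\beta+\delta$ for all $i$.

Let $\pi_i$ exchange $\beta+j$ and $\beta+\delta\cdot i+j$ for each $j<\delta$. Applying $\sigma_{\pi_i,q^*}$ gives
$$\langle p_i\circ\pi_i^{-1},q^*\rangle\Vdash\operatorname{val}(c_i,g^{e_i,v_i})\in Y_i,$$
where $e_i=\pi_i{\restriction}\beta'_i$ and $v_i$ is given by Lemma 17.

The functions $p_i\circ\pi_i^{-1}$ agree with $p$ on $\beta$ and otherwise have disjoint domains. Their union $p^*$ has domain included in $\beta^*=\beta+\delta\cdot\mu<\lambda$. So $\langle p^*,q^*\rangle$ is a condition, and it forces $i\mapsto\operatorname{val}(c_i,g^{e_i,v_i})$ to be a choice function.

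This function is definable from $\mathbf a$, $K$, $g_{\beta^*}$ and the sequence $\langle c_i,e_i,v_i\rangle_{i<\mu}\in W$. Its values lie in $M$, so it belongs to $M$. □

For Dependent Choice we use the standard method of showing that $M$ is closed under sequences in the full extension [10].

**Proposition 21.** *If $W$ satisfies $\mathrm{DC}_\mu$ then so does $M$.*

*Proof.* First we show that the forcing adds no $\mu$-sequences of members of $W$. Let $D_i$ be dense and open in $P\times Q_\lambda$ for $i<\mu$, and let $\langle p,q\rangle$ be given. For $p'\in P$ and $i<\mu$ the set
$$\{q'\mid\langle p'',q'\rangle\in D_i\text{ for some }p''\supseteq p'\}$$
is dense and open in $Q_\lambda$. By Lemma 4, $P\times\mu$ injects into $S$. So by Lemma 9 some $q^*\le q$ belongs to all these sets.

By $\mathrm{DC}_\mu$ there is an increasing sequence of functions $p_i\supseteq p$ with $\langle p_i,q^*\rangle\in D_i$. The unions required at limits belong to $P$ because $\lambda$ is regular. Then $\langle\bigcup_ip_i,q^*\rangle$ belongs to every $D_i$.

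Next, $W[G]$ satisfies AC. The surjection $f$ well-orders $S$, so $\Phi$ well-orders each set of $W$. Every set of $W[G]$ is an image of a subset of a set of $W$.

Now let $\langle y_i\rangle\in W[G]$ be a sequence of length at most $\mu$ from a set $Y\in M$. In $W[G]$ choose $c_i,\beta_i$ with $y_i=\operatorname{val}(c_i,g_{\beta_i})$. The sequence of these choices is in $W$, so the $\beta_i$ are bounded in $\lambda$. Hence $\langle y_i\rangle$ is tame and belongs to $M$.

An instance of the hypothesis of $\mathrm{DC}_\mu$ in $M$ is therefore an instance in $W[G]$. It has a solution there by AC, and that solution belongs to $M$. □

## 6 The Conservation Theorem

### 6.1 An Embedding

The following is a theorem scheme of ZFA. It assumes nothing about choice among the pure sets.

**Theorem 22 (Embedding).** *Let $\alpha$ be an ordinal. Let $\Gamma$ be the trivial principle, BPI, $\mathrm{AC}_\mu$ or $\mathrm{DC}_\mu$, and suppose that $\Gamma$ holds. There is an inner model $W$ containing $V_\alpha(A)$, and a forcing in $W$, such that every generic extension has an inner model $N$ of $\mathrm{ZF}+\mathrm{KW}^*+\Gamma$ and a set $X'\in N$ with*
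$$V_\alpha(X')^N\cong V_\alpha(A).$$

*Proof.* Choose a limit ordinal $\gamma\ge\alpha$, with $\gamma\ge\mu^+$ in the last two cases, and form $W$. In the first two cases use the extension of Sect. 4, with Prop. 13 and, for BPI, Prop. 16. In the last two use Lemma 7 and the extension of Sect. 5, with Props. 19–21. In each case Lemma 11 gives the result. □

### 6.2 Local Laws Do Not Depend on Foundation

**Theorem 23 (Conservation).** *Let $\Gamma$ be the trivial principle, Countable Choice, Dependent Choice or BPI. Every local law provable in $\mathrm{ZF}+\mathrm{KW}^*+\Gamma$ is provable in $\mathrm{ZF}^-+\Gamma$. In particular, $\mathrm{ZF}+\Gamma$ and $\mathrm{ZF}^-+\Gamma$ prove the same sentences of higher-order logic to be valid.*

*Proof.* Suppose that $\mathrm{ZF}+\mathrm{KW}^*+\Gamma$ proves the local law given by $\psi$. Argue in $\mathrm{ZF}^-+\Gamma$, and let $X$ and $\alpha>0$ be given. The hierarchy over $X$ is a model of $\mathrm{ZFA}+\Gamma$ whose level $V_\alpha(A)$ is the structure $V_\alpha(X)$. Apply Theorem 22 inside it.

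It is forced that $N$ satisfies the finitely many axioms used in the given proof. So it is forced that $V_\alpha(X')^N\models\psi$, and hence that $V_\alpha(A)\models\psi$. Satisfaction in a fixed set structure is absolute for generic extensions and inner models. Therefore $V_\alpha(X)\models\psi$. □

The hierarchy over $X$ can equally be built in a set theory with atoms, even a proper class of them. So the theorem also holds with such a theory in place of $\mathrm{ZF}^-$.

### 6.3 Limits

**Proposition 24.** *Suppose ZF is consistent.*

*(a) Some implication between two local laws is provable in ZF but not in $\mathrm{ZF}^-$. Hence $\Gamma$ in Theorem 23 cannot be an arbitrary local law.*

*(b) Theorem 23 fails if $\mathrm{KW}^*$ is replaced by the statement that every set injects into the powerset of an ordinal.*

*Proof.* The basic Fraenkel model [7, Chap. 4] becomes a model of $\mathrm{ZF}^-$ when each atom is identified with its own singleton. Its set of atoms cannot be linearly ordered. Its pure sets satisfy AC, so the powerset of every well-orderable set is well-orderable.

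This last assertion is a local law, as is the assertion that every set is well-orderable. In ZF the former implies the latter, by a theorem of H. Rubin [7, Chap. 9]. This proves (a).

For (b), the powerset of an ordinal is ordered lexicographically. So the injective statement implies the local law that every set can be linearly ordered. □

## 7 Conclusions

A theorem that concerns only a structure and its iterated powersets never needs Foundation. This holds with no choice at all and with each of the three most common weak forms of choice. To need Foundation, a theorem must reach beyond this form, as Frucht's theorem does with its unbounded graph and Rubin's theorem does with its hypothesis about all well-orderable sets.

For independence proofs, a counterexample to a local law in any model with atoms now yields one in ZF. The model need not be a permutation model.

The method has a cost. Passing to $W$ discards most of the universe above the chosen level, so global properties survive only when a separate argument preserves them. Pincus's theorems for permutation models cover further global statements, the injectively boundable ones. I have not extended those to arbitrary models. Nor have I treated Dependent Choice and BPI together, since the two are preserved here by different extensions.

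## A Proof of Lemma 14

List the domain of $r_{\vec\imath}$ in increasing order as $d(\vec\imath,0),d(\vec\imath,1),\dots$. Call the corresponding finite sequence of values the *pattern* of $\vec\imath$.

A subset of $I$ with $2n$ elements splits into $n$ consecutive pairs. A *selection* takes one element from each pair, so the selections are indexed by $2^n$. Colour the subset by recording

- the colour and pattern of each selection, and
- for each two selections $\vec\imath,\vec\jmath$, the set of $\langle l,m\rangle$ with $d(\vec\imath,l)=d(\vec\jmath,m)$.

There are at most $\chi$ such records. The Erdős-Rado theorem states that $\beth_{2n-1}(\chi)^+\to(\chi^+)^{2n}_\chi$. So there is a homogeneous set of order type $\omega\cdot n$. Divide it into consecutive blocks $H'_1,\dots,H'_n$ of type $\omega$. Let $H_j$ consist of the elements in even positions of $H'_j$.

Every tuple in $\prod_jH'_j$ can be completed to $2n$ elements by pairing each coordinate with the next element of its block. Hence all these tuples have the same colour and the same pattern.

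Suppose $\vec\imath,\vec\jmath\in\prod_jH_j$ and $d(\vec\imath,l)=d(\vec\jmath,m)$. Choose $\vec k\in\prod_jH'_j$ that agrees with them in the coordinates where they agree, and lies strictly between them in the others. The three pairs $(\vec\imath,\vec\jmath)$, $(\vec\imath,\vec k)$ and $(\vec k,\vec\jmath)$ occur as the same two selections from suitable $2n$-element subsets of the homogeneous set. Therefore
$$d(\vec k,l)=d(\vec\jmath,m)=d(\vec\imath,l)=d(\vec k,m),$$
and so $l=m$. Since the patterns coincide, $r_{\vec\imath}$ and $r_{\vec\jmath}$ have the same value at this point. Their union over the whole product is thus a function. □
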